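\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\B{\mathbb{B}}
\newcommand\jp[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[A short proof of the $\ell^p$-boundedness of wave operators]
{A short proof of the $\ell^p$-boundedness of wave operators for fourth order
Schr\"odinger operators on the lattice $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on the lattice $\Z$, with $V$ real and
$|V(n)|\lesssim\jp n^{-\beta}$. Huang and Yao proved that the wave operators
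$W_\pm(H,\Delta^2)$ are bounded on $\ell^p(\Z)$ for $1<p<\infty$, provided that
$H$ has no eigenvalue in $(0,16)$ and that $\beta$ exceeds $17$, $19$ or $27$,
according to the resonance type of zero. We give a short proof which needs only
$\beta>15$ and no spectral assumption. It does not classify resonances, and it
computes no coefficient of a resolvent expansion. The meromorphic Fredholm theorem
and the self-adjointness of $H$ limit the singularities of the generalized
eigenfunctions to poles, and the $\ell^2$-boundedness of $W_\pm$ excludes poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
On $\ell^2(\Z)$ we study the fourth order Schr\"odinger operator
\[
H=\Delta^2+V,\qquad (\Delta f)(n)=f(n+1)-2f(n)+f(n-1),
\]
where $V$ is real, $|V(n)|\lesssim\jp n^{-\beta}$ and $\jp n=(1+n^2)^{1/2}$. The
spectrum of $\Delta^2$ is $[0,16]$ and is absolutely continuous. If $\beta>1$, then
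$V$ is of trace class. By the Kato--Rosenblum theorem \cite[Section XI.3]{RS79}, the
\emph{wave operators}
\[
W_\pm=\operatorname*{s-lim}_{t\to\mp\infty}e^{itH}e^{-it\Delta^2}
\]
then exist, and map $\ell^2(\Z)$ isometrically onto the absolutely continuous
subspace of $H$. (The sign convention is that of \cite{HY25b}.) Because
$F(H)P_{ac}(H)=W_\pm F(\Delta^2)W_\pm^*$, bounds for $W_\pm$ on $\ell^p$ transfer
estimates from functions of $\Delta^2$ to functions of $H$.

On $\R^d$, the $L^p$ theory of wave operators goes back to Yajima \cite{Yaj95}.
Second order operators on the line were treated by Weder \cite{Wed99},
Galtbayar--Yajima \cite{GY00} and D'Ancona--Fanelli \cite{DF06}. For higher order
operators we refer to Goldberg--Green \cite{GG21}, Erdo\u gan--Green \cite{EG22}
and, for $d^4/dx^4+V$ on the line, Mizutani--Wan--Yao \cite{MWY24}.

On the lattice, Cuccagna \cite{Cuc09} obtained $\ell^p$ bounds for $-\Delta+V$. The
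fourth order case is due to Huang and Yao \cite[Theorem 1.3]{HY25b}. Assuming that
$H$ has no eigenvalue in $(0,16)$, they showed that $W_\pm$ are bounded on
$\ell^p(\Z)$, $1<p<\infty$, when
\begin{equation}\label{HY}
\beta>\begin{cases}
17&\text{if $0$ is a regular point of $H$},\\
19&\text{if $0$ is a resonance of the first kind},\\
27&\text{if $0$ is a resonance of the second kind}.
\end{cases}
\end{equation}
Their proof starts from a limiting absorption principle and six threshold
expansions, three at $0$ and three at $16$, which come from \cite{HY25a}. It then
estimates the integral operator produced by each term of each expansion. The
purpose of this paper is to replace that analysis by one argument, valid at every
point of $[0,16]$.

\subsection{Main results}
We write $\B(X,Y)$ for the bounded operators from $X$ to $Y$, and $\B(X)=\B(X,X)$.

\begin{theorem}\label{main}
Let $H=\Delta^2+V$, where $V$ is real and $|V(n)|\lesssim\jp n^{-\beta}$ for some
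$\beta>15$. Then $W_\pm\in\B(\ell^p(\Z))$ for all $1<p<\infty$.
\end{theorem}

\begin{remark}
(1) Theorem \ref{main} contains all cases of \eqref{HY}. We do not claim that $15$
is optimal. The separate results of \cite{HY25b} on $p=1,\infty$ are not
considered here.

(2) Embedded eigenvalues are allowed, and they do occur. If $\phi(n)=e^{-k|n|}$
and $\lambda=(2\cosh k-2)^2$ with $k>0$ small, then $V=\lambda-\Delta^2\phi/\phi$
is supported in $\{-1,0,1\}$, and $H\phi=\lambda\phi$.

(3) No result of \cite{HY25a,HY25b} is used. Besides the existence of $W_\pm$, we
quote three classical facts: the meromorphic Fredholm theorem, M.~Riesz's theorem
on the discrete Hilbert transform, and Hilbert's inequality. Each is stated where
it is needed.
\end{remark}

\subsection{The outline of the proof}
The operator $W_+$ replaces the plane wave $e_\theta(n)=e^{i\theta n}$ by the
solution $\psi_\theta$ of the Lippmann--Schwinger equation
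$M(\theta)\psi_\theta=e_\theta$. There are three steps.
\begin{enumerate}
\item An algebraic identity writes $\psi_\theta-e_\theta$ in terms of translates of
two elementary waves, one oscillating and one decaying. Only four of the
coefficients carry a singular factor.
\item Near any $\theta_0\in[0,\pi]$ we replace $M$ by a truncation $N$ of its
Laurent expansion. The inverse of $N$ is meromorphic, so the order of its pole can
be read off in any one direction. We choose a complex direction in which
$\|(H-z)^{-1}\|\le|\Im z|^{-1}$ gives order at most four. The truncation error is
then harmless on the real axis as well.
\item Since $W_+$ is bounded on $\ell^2$, the coefficients are square integrable in
$\theta$. A pole is not square integrable, so they have no poles. They are
therefore absolutely continuous, which is enough for the $\ell^p$ bounds.
\end{enumerate}

The ingredients have precedents. The reduction of one-dimensional wave operators to
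Fourier multipliers and the Hilbert transform is the method of
\cite{Wed99,GY00,DF06,Cuc09}. Yafaev \cite{Yaf08} described the generalized
eigenfunctions of fourth order operators on the line by oscillating and decaying
modes. Step (1) takes the place of the cancellation lemmas of \cite{MWY24,HY25b}.
Fredholm theory is a known route to threshold expansions, see for instance
\cite{Mur82,CD23}, and Jensen and Nenciu \cite{JN01} use self-adjointness to stop
their inversion procedure. Excluding real poles by unitarity is familiar for
compactly supported potentials, see \cite{DZ19}. The simplification comes from
combining these ideas as in (2) and (3), so that the cancellations at the
thresholds never have to be computed.

\subsection{Organization of the paper}
Steps (1), (2) and (3) occupy Sections \ref{sec:pre}, \ref{sec:inv} and
\ref{sec:eig}. Theorem \ref{main} is deduced in Section \ref{sec:proof}.
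Appendix \ref{app} bounds the two model operators.

\section{Preliminaries}\label{sec:pre}

Fix $\alpha\in(0,1)$ with $15+2\alpha<\beta$. We work in the Hilbert space $X$ of
sequences with
\[
\|\psi\|_X^2=\sum_{n\in\Z}\jp n^{-\beta}|\psi(n)|^2<\infty .
\]
Clearly $\|\psi\|_X\le\|\psi\|_{\ell^2}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{V}
\|V\psi\|_{\ell^2}\le\sum_m\jp m^3|V(m)\psi(m)|\lesssim\|\psi\|_X .
\end{equation}
For a sequence $g$, put $K[g]\psi=g*(V\psi)$. Since $\jp{n-m}\lesssim\jp n\jp m$ and
$\sum_n\jp n^{14+2\alpha-\beta}<\infty$, the Hilbert--Schmidt norm of $K[g]$ on $X$
satisfies
\begin{equation}\label{HS}
\|K[g]\|_{HS}\lesssim\sup_n\,\jp n^{-7-\alpha}|g(n)|.
\end{equation}

\subsection{The free resolvent}
Let $\hat f(\theta)=\sum_n e^{-in\theta}f(n)$, and set
\[
\mu=2\sin\frac\theta2,\qquad \omega(\theta)=\mu^4,\qquad
\kappa=\kappa(\theta)=2\arsinh\frac\mu2 .
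\]
Thus $\omega$ is the symbol of $\Delta^2$, and $2-2\cos\theta=\mu^2=2\cosh\kappa-2$.
The function $\kappa$ is holomorphic in a small complex neighbourhood $\Omega$ of
$[0,\pi]$. It increases on $[0,\pi]$, and $\kappa=\theta+O(\theta^3)$ at $0$. Define
\begin{equation}\label{G}
G_\theta(n)=\frac1{4\mu^2}\Big(\frac{ie^{i\theta|n|}}{\sin\theta}
-\frac{e^{-\kappa|n|}}{\sinh\kappa}\Big).
\end{equation}
For each $n$ this is meromorphic in $\Omega$, with poles only at $0$ and $\pi$, of
order at most three. The identities
\[
(-\Delta-\mu^2)e^{i\theta|\cdot|}=-2i\sin\theta\,\delta_0,\qquad
(-\Delta+\mu^2)e^{-\kappa|\cdot|}=2\sinh\kappa\,\delta_0
\]
give $(\Delta^2-\omega(\theta))G_\theta=\delta_0$. On the set
\[
\Omega_+=\{\theta\in\Omega\setminus\{0,\pi\}:\ \Im\theta\ge0,\ \Re\kappa\ge0\}
\]
both exponentials in \eqref{G} have modulus at most one. By \eqref{HS},
\[
M(\theta)=I+K[G_\theta]\in\B(X)
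\]
is norm continuous on $\Omega_+$, and of class $C^1$ on $(0,\pi)$.

If $\Im\theta>0$ and $\Re\kappa>0$, then $G_\theta\in\ell^1$, so convolution with
$G_\theta$ is $(\Delta^2-\omega(\theta))^{-1}$. If in addition
$\omega(\theta)\notin\R$, the resolvent identity shows that $M(\theta)$ is
invertible, with
\begin{equation}\label{res}
M(\theta)^{-1}=I-(H-\omega(\theta))^{-1}V .
\end{equation}

\subsection{A decomposition of $K[G_\theta]$}
The singularities of $G_\theta$ are removed by the difference operator
\[
(Dg)(n)=g(n+2)-2g(n+1)+2g(n-1)-g(n-2).
\]
Its characteristic polynomial is $(x-1)^3(x+1)$, so its kernel is spanned by
$1,n,n^2,(-1)^n$. The right side of \eqref{G} with $|n|$ replaced by $n$ takes the
same value at $n=1$ and $n=-1$. Hence
\begin{equation}\label{side}
\text{for all $n\ge-1$, formula \eqref{G} holds with $n$ in place of $|n|$.}
\end{equation}
Now $De^{i\theta n}=-2i\mu^2\sin\theta\,e^{i\theta n}$ and
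$De^{-\kappa n}=-2\mu^2\sinh\kappa\,e^{-\kappa n}$. Since $DG_\theta$ is odd in $n$,
we obtain
\begin{equation}\label{DG}
(DG_\theta)(n)=\tfrac12\sgn(n)\big(e^{i\theta|n|}+e^{-\kappa|n|}\big),
\qquad \sgn0=0 .
\end{equation}

Write $\Z_+=\{n\ge1\}$ and $\Z_-=\{n\le0\}$.

\begin{lemma}\label{dec}
There are an operator $A\in\B(X,\ell^1)$ and a meromorphic function
$L:\Omega\to\B(X,\C^4)$, with poles only at $0$ and $\pi$, with the following
property. For $\psi\in X$ and $\theta\in\Omega_+$, the numbers
$(a_+,b_+,a_-,b_-)=L(\theta)\psi$ satisfy
\begin{equation}\label{decomp}
(K[G_\theta]\psi)(n)=a_\pm e^{i\theta|n|}+b_\pm e^{-\kappa|n|}
+(DG_\theta*A\psi)(n),\qquad n\in\Z_\pm .
\end{equation}
The last term is $O(\|\psi\|_X)$, uniformly in $n$ and $\theta\in\Omega_+$.
\end{lemma}

\begin{proof}
Let $q(j)=\lfloor j^2/4\rfloor$ for $j\ge0$, and $q(j)=0$ for $j<0$. For $j\ge-1$
we have $q(j)=j^2/4-(1-(-1)^j)/8$. It follows that $Dq=\delta_0$, and likewise
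$D(-q(-\,\cdot))=\delta_0$. With $u=V\psi$, define $w=A\psi$ by
\[
w(k)=\sum_{m<k}q(k-m)u(m)\quad(k\le0),\qquad
w(k)=-\sum_{m>k}q(m-k)u(m)\quad(k\ge1).
\]
By \eqref{V}, $\|w\|_{\ell^1}\le\sum_m|m|^3|u(m)|\lesssim\|\psi\|_X$. Moreover
$Dw(n)=u(n)$ for $n\le-2$ and for $n\ge3$. So $u_0=u-Dw$ is supported in
$\{-1,0,1,2\}$, depends boundedly on $\psi$, and
\[
K[G_\theta]\psi=G_\theta*u_0+DG_\theta*w .
\]
If $n\in\Z_\pm$ and $-1\le m\le2$, then $\pm(n-m)\ge-1$. Since $G_\theta$ is even,
\eqref{side} gives \eqref{decomp} with
\[
a_\pm=\frac{i}{4\mu^2\sin\theta}\sum_{m=-1}^2e^{\mp i\theta m}u_0(m),\qquad
b_\pm=\frac{-1}{4\mu^2\sinh\kappa}\sum_{m=-1}^2e^{\pm\kappa m}u_0(m).
\]
The last assertion holds because $|DG_\theta|\le1$ on $\Omega_+$, by \eqref{DG}.
\end{proof}

\section{The inverse of $M(\theta)$}\label{sec:inv}

Fix any $\theta_0\in[0,\pi]$ and write $\theta=\theta_0+\zeta$. For a small $r_0>0$,
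which we decrease when necessary, consider a real set and a complex segment:
\[
J=\{\zeta\in\R:\ 0<|\zeta|<r_0,\ \theta\in(0,\pi)\},\qquad
\Gamma=\{re^{i\pi/8}:\ 0<r<r_0\}.
\]
On both, $\theta\in\Omega_+$ and $\Re\kappa>0$. For a function $F$ with values in a
Banach space, $F=O_1(|\zeta|^k)$ means that $F$ is $C^1$ on $J$ and
$\|F\|+\|\zeta F'\|\lesssim|\zeta|^k$ there. The exponents add under multiplication.
Constants may depend on $\theta_0$.

\begin{theorem}\label{inv}
There is a decomposition $M(\theta)=N(\zeta)+E(\zeta)$ on $J$ such that
\begin{enumerate}
\item[(i)] $E=O_1(|\zeta|^{4+\alpha})$;
\item[(ii)] $N(\zeta)^{-1}$ and $L(\theta)N(\zeta)^{-1}$ are meromorphic near
$\zeta=0$, with poles of order at most four. In particular, both are
$O_1(|\zeta|^{-4})$.
\end{enumerate}
Consequently, the set $\mathcal E$ of $\theta\in(0,\pi)$ at which $M(\theta)$ is not
invertible is finite.
\end{theorem}

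We use the meromorphic Fredholm theorem in the following form, see
\cite[Theorem XIII.13]{RS78} or \cite{GS71}. \emph{Let
$N(\zeta)=I+\sum_{k=-j}^l\zeta^kK_k$, where the $K_k$ are compact operators on a
Hilbert space and have finite rank for $k<0$. If $N(\zeta)$ is invertible for one
$\zeta\ne0$, then $N(\zeta)^{-1}$ is meromorphic on $\C$.}

The order of the pole will come from the next lemma.

\begin{lemma}\label{ray}
For $\zeta\in\Gamma$, the operator $M(\theta)$ is invertible and
\[
\|M(\theta)^{-1}\|+\|L(\theta)M(\theta)^{-1}\|\lesssim|\zeta|^{-4}.
\]
\end{lemma}

\begin{proof}
We have $\omega(\theta)-\omega(\theta_0)=c\zeta^d(1+O(\zeta))$ with $c$ real and
nonzero. Here $d=4$ if $\theta_0=0$, $d=2$ if $\theta_0=\pi$, and $d=1$ otherwise.
Since $\sin(d\pi/8)\neq0$, we get $|\Im\omega(\theta)|\gtrsim|\zeta|^4$ on $\Gamma$,
and \eqref{res} applies. Let $\|h\|_X=1$ and $\psi=M(\theta)^{-1}h$. Then
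\[
K[G_\theta]\psi=h-\psi=(H-\omega(\theta))^{-1}Vh .
\]
As $H$ is self-adjoint, this sequence is $O(|\zeta|^{-4})$ in $\ell^2$, and hence in
$X$ and in $\ell^\infty$. So $\|\psi\|_X\lesssim|\zeta|^{-4}$. For either sign,
Lemma \ref{dec} now gives
\[
s_n:=a_\pm x^n+b_\pm y^n=O(|\zeta|^{-4})\quad\text{uniformly in }n\ge1,
\qquad x=e^{i\theta},\quad y=e^{-\kappa}.
\]
The numbers $|x|,|y|$ are at most one and are bounded away from zero. Also,
\[
s_{j+1}-y^js_1=a_\pm x\,(x^j-y^j),\qquad b_\pm y=s_1-a_\pm x .
\]
It therefore suffices to find $j\ge1$ with $|x^j-y^j|\gtrsim1$. If $\theta_0>0$,
take $j=1$: as $\zeta\to0$, $|x|\to1$ and $|y|\to e^{-\kappa(\theta_0)}<1$. If
$\theta_0=0$, take $j=\lfloor1/|\zeta|\rfloor$: then $|x|^j\to e^{-\sin(\pi/8)}$ and
$|y|^j\to e^{-\cos(\pi/8)}$, and these limits differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
The function $\zeta^3G_\theta(n)$ is a combination of $e^{i\theta|n|}$ and
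$e^{-\kappa|n|}$, with coefficients that are independent of $n$ and holomorphic at
$\zeta=0$. Its $k$-th derivative is thus $O(\jp n^k)$ on $J\cup\Gamma\cup\{0\}$. Let
$\rho(\zeta,n)$ be its Taylor remainder after the terms of degree at most $7$. By
Taylor's formula,
\[
|\rho|+|\zeta\partial_\zeta\rho|\lesssim
\min\big\{(|\zeta|\jp n)^7,(|\zeta|\jp n)^8\big\}\le(|\zeta|\jp n)^{7+\alpha}
\qquad\text{on }J\cup\Gamma .
\]
We have obtained
\[
G_\theta(n)=\sum_{k=-3}^4\zeta^kg_k(n)+\zeta^{-3}\rho(\zeta,n),\qquad
|g_k(n)|\lesssim\jp n^7 .
\]
Put
\[
N(\zeta)=I+\sum_{k=-3}^4\zeta^kK[g_k],\qquad
E(\zeta)=\zeta^{-3}K[\rho(\zeta,\cdot)].
\]
Then \eqref{HS} proves (i), and also gives $\|E\|\lesssim|\zeta|^{4+\alpha}$ on
$\Gamma$.

Each $K[g_k]$ is compact by \eqref{HS}. By \eqref{DG}, $DG_\theta(n)$ has no pole, so
$Dg_k=0$ for $k<0$. These $g_k$ are combinations of $1,n,n^2,(-1)^n$, and therefore
the corresponding $K[g_k]$ have finite rank.

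On $\Gamma$, Lemma \ref{ray} gives $\|EM^{-1}\|\lesssim|\zeta|^\alpha$. Hence
$N=(I-EM^{-1})M$ is invertible there, with $N^{-1}=M^{-1}(I-EM^{-1})^{-1}$, and
\[
\|N^{-1}\|+\|LN^{-1}\|\lesssim|\zeta|^{-4}\qquad\text{on }\Gamma .
\]
By the meromorphic Fredholm theorem, $N^{-1}$ is meromorphic, and then so is
$LN^{-1}$ near $0$. A function with a pole of order $k$ has norm comparable to
$|\zeta|^{-k}$ in every direction. This proves (ii).

Finally, $N^{-1}E=O_1(|\zeta|^\alpha)$, so $M=N(I+N^{-1}E)$ is invertible on $J$.
Thus no point of the compact interval $[0,\pi]$ is an accumulation point of
$\mathcal E$.
\end{proof}

\section{The generalized eigenfunctions}\label{sec:eig}

For $\theta\in(0,\pi)\setminus\mathcal E$, let $e_\theta(n)=e^{i\theta n}$ and
\[
\psi_\theta=M(\theta)^{-1}e_\theta,\qquad
\big(a_+(\theta),b_+(\theta),a_-(\theta),b_-(\theta)\big)=L(\theta)\psi_\theta .
\]

\begin{theorem}\label{reg}
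The functions $\theta\mapsto\psi_\theta\in X$ and
$\theta\mapsto L(\theta)\psi_\theta\in\C^4$ extend continuously to $[0,\pi]$. They
are $C^1$ outside a finite set, and their derivatives are integrable.
\end{theorem}

We first relate $\psi_\theta$ to $W_+$ by the standard stationary argument, and
deduce an $L^2$ bound. Let $\Pi$ be the orthogonal projection onto the
$f\in\ell^2$ for which $\hat f$ vanishes on $(-\pi,0)$.

\begin{lemma}\label{stat}
The functions $\|\psi_\theta\|_X$ and $|L(\theta)\psi_\theta|$ belong to
$L^2(0,\pi)$, and
\begin{equation}\label{W}
(W_+\Pi f)(n)=\frac1{2\pi}\int_0^\pi\psi_\theta(n)\hat f(\theta)\,d\theta,
\qquad f\in\ell^2,\ n\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\hat f\in C_c^\infty((0,\pi)\setminus\mathcal E)$. The limit
defining $W_+f$ equals its Abel mean. Integrating by parts,
\begin{align*}
W_+f&=\lim_{\varepsilon\downarrow0}\ \varepsilon\int_0^\infty
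e^{-\varepsilon t}e^{-itH}e^{it\Delta^2}f\,dt\\
&=f-\lim_{\varepsilon\downarrow0}\ i\int_0^\infty
e^{-\varepsilon t}e^{-itH}Ve^{it\Delta^2}f\,dt .
\end{align*}
Insert the $\ell^2$-valued integral
$Ve^{it\Delta^2}f=\frac1{2\pi}\int_0^\pi e^{it\omega(\theta)}Ve_\theta\,
\hat f(\theta)\,d\theta$ and integrate in $t$. This gives, in $X$,
\[
W_+f=\lim_{\varepsilon\downarrow0}\frac1{2\pi}\int_0^\pi
\big(I-(H-\omega(\theta)-i\varepsilon)^{-1}V\big)e_\theta\,\hat f(\theta)\,d\theta .
\]
Since $\omega'>0$ on $(0,\pi)$, we can write
$\omega(\theta)+i\varepsilon=\omega(\theta_\varepsilon)$, where
$\theta_\varepsilon=\theta+i\varepsilon/\omega'(\theta)+O(\varepsilon^2)$ uniformly
on the support of $\hat f$. By \eqref{res}, the operator in the integrand is
$M(\theta_\varepsilon)^{-1}$, which tends to $M(\theta)^{-1}$ uniformly on that
support. This proves \eqref{W} for such $f$.

These $\hat f$ are dense in $L^2(0,\pi)$, and $|(W_+f)(n)|\le\|f\|_{\ell^2}$. By
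duality,
\begin{equation}\label{L2}
\int_0^\pi|\psi_\theta(n)|^2\,d\theta\le2\pi\qquad\text{for every }n\in\Z,
\end{equation}
and \eqref{W} extends to all $f\in\ell^2$. Summing \eqref{L2} against
$\jp n^{-\beta}$ shows that $\|\psi_\theta\|_X\in L^2(0,\pi)$.

Next, $K[G_\theta]\psi_\theta=e_\theta-\psi_\theta$. So \eqref{L2} and Lemma
\ref{dec} give
\[
\sup_{n\ge1}\int_0^\pi
\big|a_\pm(\theta)e^{i\theta n}+b_\pm(\theta)e^{-\kappa n}\big|^2d\theta<\infty .
\]
As $n\to\infty$ the integrand tends pointwise to $|a_\pm(\theta)|^2$, so
$a_\pm\in L^2(0,\pi)$ by Fatou's lemma. Taking $n=1$ then gives
$b_\pm\in L^2(0,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Fix $\theta_0\in[0,\pi]$ and use the notation of Section \ref{sec:inv}. The sequence
$\jp n^5$ lies in $X$. Hence Taylor's formula gives $e_\theta=h(\zeta)+r(\zeta)$,
where $h$ is an $X$-valued polynomial of degree four and $r=O_1(|\zeta|^5)$. On $J$,
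the equation $M\psi_\theta=e_\theta$ becomes
\begin{equation}\label{key}
(I+N^{-1}E)\psi_\theta=N^{-1}h+N^{-1}r .
\end{equation}
By Theorem \ref{inv}, $N^{-1}E=O_1(|\zeta|^\alpha)$ and $N^{-1}r=O_1(|\zeta|)$.
Lemma \ref{stat} therefore shows that the meromorphic function $N^{-1}h$ is square
integrable on $J$. So it has no pole at $0$.

Inverting $I+N^{-1}E$ in \eqref{key}, we find $\psi_\theta=O_1(1)$, and thus
$r-E\psi_\theta=O_1(|\zeta|^{4+\alpha})$. Write \eqref{key} as
$\psi_\theta=N^{-1}h+N^{-1}(r-E\psi_\theta)$. By Theorem \ref{inv}(ii),
\[
\psi_\theta=N^{-1}h+O_1(|\zeta|^\alpha),\qquad
L\psi_\theta=LN^{-1}h+O_1(|\zeta|^\alpha).
\]
By Lemma \ref{stat} again, the meromorphic function $LN^{-1}h$ is square integrable
on $J$, so it has no pole at $0$ either. Hence $\psi_\theta$ and $L\psi_\theta$ have
limits at $\theta_0$, and their derivatives are $O(|\zeta|^{\alpha-1})$ on $J$. The
theorem follows from the compactness of $[0,\pi]$.
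\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For an absolutely continuous function $c$ on $[0,\pi]$ and a finitely supported $f$,
define
\[
(S_cf)(n)=\int_0^\pi e^{i\theta|n|}c(\theta)\hat f(\theta)\,d\theta,\qquad
(T_cf)(n)=\int_0^\pi e^{-\kappa(\theta)|n|}c(\theta)\hat f(\theta)\,d\theta,
\]
and let $\|c\|_*=|c(0)|+\int_0^\pi|c'(\theta)|\,d\theta$. The following estimate is
proved in Appendix \ref{app}.

\begin{lemma}\label{model}
Let $1<p<\infty$. Then $\Pi\in\B(\ell^p)$, and
$\|S_c\|_{\B(\ell^p)}+\|T_c\|_{\B(\ell^p)}\le C_p\|c\|_*$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Put $w_m(\theta)=(A\psi_\theta)(m)$. By Theorem \ref{reg}, the functions $a_\pm$,
$b_\pm$ and $w_m$ are absolutely continuous on $[0,\pi]$. Since
$A\in\B(X,\ell^1)$,
\[
\sum_m\|w_m\|_*=\|A\psi_0\|_{\ell^1}
+\int_0^\pi\|A\,\partial_\theta\psi_\theta\|_{\ell^1}\,d\theta<\infty .
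\]
Substitute $\psi_\theta=e_\theta-K[G_\theta]\psi_\theta$ into \eqref{W}, and use
\eqref{decomp} and \eqref{DG}. For finitely supported $f$ we get
\begin{align*}
2\pi\,(\Pi f-W_+\Pi f)(n)
&=\sum_\pm\mathbf 1_{\Z_\pm}(n)\,(S_{a_\pm}f+T_{b_\pm}f)(n)\\
&\quad+\frac12\sum_{m}\sgn(n-m)\,(S_{w_m}f+T_{w_m}f)(n-m).
\end{align*}
Lemma \ref{model} and the triangle inequality give $W_+\Pi\in\B(\ell^p)$ for
$1<p<\infty$.

Let $(\tau f)(n)=f(-n)$, and let $\widetilde W_+=\tau W_+\tau$. This is the wave
operator of the potential $V(-n)$, which satisfies the same hypothesis. Since
$I-\Pi=\tau\Pi\tau$, the operator $W_+(I-\Pi)=\tau\widetilde W_+\Pi\tau$ is also
bounded on $\ell^p$. So $W_+\in\B(\ell^p)$. The result for $W_-$ follows from
$W_-f=\overline{W_+\bar f}$.
\end{proof}

\appendix
\section{Two discrete singular integrals on the lattice $\Z$}\label{app}

We use two classical facts, valid for $1<p<\infty$. By M.~Riesz's theorem
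\cite{Rie28}, the operator $f\mapsto\sum_{m\ne n}f(m)/(n-m)$ is bounded on
$\ell^p(\Z)$. By Hilbert's inequality \cite[Chapter IX]{HLP52}, so is the operator
with kernel $(1+|n|+|m|)^{-1}$. The reduction to intervals below is Stechkin's
argument for multipliers of bounded variation, see \cite{EG77}.

\begin{proof}[Proof of Lemma \ref{model}]
We have
$c=c(0)\mathbf 1_{[0,\pi]}+\int_0^\pi c'(\sigma)\mathbf 1_{[\sigma,\pi]}\,d\sigma$.
By Minkowski's inequality, it suffices to bound $S_c$ and $T_c$ for
$c=\mathbf 1_{[\sigma,\pi]}$, uniformly in $\sigma\in[0,\pi]$.

For this $c$ we have $(S_cf)(n)=(k_\sigma*f)(|n|)$, where
\[
k_\sigma(0)=\pi-\sigma,\qquad
k_\sigma(j)=\frac{e^{i\pi j}-e^{i\sigma j}}{ij}\quad(j\ne0).
\]
Convolution with $e^{i\sigma j}/j$, $j\neq0$, is the discrete Hilbert transform
conjugated by multiplication by $e^{i\sigma n}$. So convolution with $k_\sigma$ is
bounded on $\ell^p$, uniformly in $\sigma$. This bounds $S_c$. It also bounds $\Pi$,
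because $2\pi\Pi f=k_0*f$.

The kernel of $T_c$ is
\[
T_c(n,m)=\int_\sigma^\pi e^{-\kappa(\theta)|n|}e^{-i\theta m}\,d\theta .
\]
Since $\kappa(\theta)\gtrsim\theta$ on $[0,\pi]$, we have
$|T_c(n,m)|\lesssim\jp n^{-1}$. The function $e^{-\kappa(\theta)|n|}$ is monotone in
$\theta$ with values in $[0,1]$, so one integration by parts gives
$|T_c(n,m)|\le3/|m|$ for $m\ne0$. Hence $|T_c(n,m)|\lesssim(1+|n|+|m|)^{-1}$, and
Hilbert's inequality applies.
\end{proof}

\end{document}
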